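\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}\newcommand{\A}{\mathbb A}
\newcommand{\mc}{\mathcal}\newcommand{\bs}{\boldsymbol}\newcommand{\mb}{\mathbf}
\newcommand{\pl}{\partial}\newcommand{\eps}{\varepsilon}\newcommand{\dd}{\mathrm d}
\newcommand{\cL}{c_{\rm L}}\newcommand{\SL}{S_{\rm L}}
\newcommand{\dozz}{C^{\rm DOZZ}_{\gamma,\mu}}
\newcommand{\Sch}{\mathrm{Sch}}\newcommand{\w}{\mathsf w}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the conformal bootstrap for Liouville theory}
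\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conformal bootstrap expresses a correlation function of Liouville Conformal Field Theory on a closed Riemann surface as an integral, over the spectrum, of DOZZ structure constants times the squared modulus of a holomorphic conformal block. Guillarmou, Kupiainen, Rhodes and Vargas deduced it from three earlier results: the construction of the path integral, the DOZZ formula and the spectral resolution of the Hamiltonian. We give a much shorter deduction from the same three results, in every genus and for the same range of parameters. The main point is to prove the Ward identity for the free field as an identity between measures. The Liouville potential can then be inserted without regularisation, and it contributes only a boundary term. The gluing and all the estimates on amplitudes come from one Gaussian formula. The bootstrap integral and the convergence of the blocks come from an absolutely convergent expansion of the annulus.
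\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Belavin, Polyakov and Zamolodchikov \cite{BPZ84}, a two-dimensional conformal field theory is expected to be determined by its spectrum and its three-point functions. Any other correlation function should be recovered by cutting the surface into pairs of pants and summing over the states that cross the cuts, an operation formalised by Segal \cite{Seg88}. For Liouville Conformal Field Theory (LCFT), with parameters
\[
\gamma\in(0,2),\quad \mu>0,\quad Q=\tfrac\gamma2+\tfrac2\gamma,\quad \cL=1+6Q^2,\quad \Delta_\alpha=\tfrac\alpha2\big(Q-\tfrac\alpha2\big),
\]
this programme was carried out in four steps.

\smallskip
\noindent{\bf Step 1.} Construction of the correlation functions \cite{DKRV16,DRV16,GRV19}.

\noindent{\bf Step 2.} Proof of the DOZZ formula for the three-point function \cite{KRV20}.

\noindent{\bf Step 3.} Spectral resolution of the Hamiltonian \cite{GKRV24}.

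\noindent{\bf Step 4.} The bootstrap formula on all surfaces, and the convergence of the conformal blocks \cite{GKRV21}.
\smallskip

This paper gives a new proof of Step 4. As in \cite{GKRV21}, Steps 1--3 are inputs; they are stated in Section \ref{sec:lcft}. Our proofs use no result of \cite{GKRV21}, and none of the later papers built on it. In outline, the theorem is the following.

\begin{theorem}\label{main}
Let $(\Sigma_{\mb q},g_{\mb q})$ be a surface of genus $\mb g$ with $m$ marked points, obtained by plumbing with $L=3\mb g-3+m$ parameters $0<|q_i|<1$. Assume that the weights $\alpha_k<Q$ satisfy the Seiberg bound on each building block. Then
\begin{equation}\label{bootstrap}
\Big\langle\prod_{k=1}^mV_{\alpha_k}(x_k)\Big\rangle_{\Sigma_{\mb q},g_{\mb q}}
=\int_{\R_+^L}C_g(\bs\alpha,\mb p)\,\bs\rho(\bs\alpha,\mb p)\prod_{i=1}^L|q_i|^{2\Delta_{Q+ip_i}-\frac{\cL}{12}}\,\big|\mc F_{\mb p}(\bs\alpha,\mb q)\big|^2\,\dd\mb p .
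\end{equation}
Here $\bs\rho$ is a product of DOZZ constants and $C_g$ is explicit and independent of $\mb q$. For almost every $\mb p$, the conformal block $\mc F_{\mb p}(\bs\alpha,\cdot)$ is holomorphic on the unit polydisk and equals $1$ at the origin.
\end{theorem}

The precise statement is Theorem \ref{precise}. It is \cite[Theorem 8.4]{GKRV21}, up to a numerical point discussed in Remark \ref{rem:constant}.

\subsection{Overview of the proof of Theorem \ref{main}}
There are three parts.

\smallskip
\noindent(a) \emph{Gluing.} We prove one formula, for a closed surface cut along any family of curves (Lemma \ref{cutting}). Applied to spheres, it normalises the amplitudes. Applied to doubles, it gives every estimate on amplitudes that we need.

\smallskip
\noindent(b) \emph{Annuli.} The annulus amplitude is Hilbert--Schmidt on a weighted space. Its eigenfunction expansion therefore converges absolutely, in a space that is in duality with the pants amplitudes (Proposition \ref{annulus}). We insert this expansion on each edge of the gluing graph. Loops need no special treatment, and the convergence of the blocks comes for free.

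\smallskip
\noindent(c) \emph{Ward identities.} Let $f_s$ be the flow of a meromorphic vector field $v$ on the sphere. For the free field, moving a functional by $f_s$ has the same infinitesimal effect as applying the Virasoro operator of $v$ to the states placed at the poles. For exponential functionals this is Stokes' formula. Once integrated in $s$, it is an equality of measures, so it holds for all bounded functionals (Lemma \ref{freeward}). We apply it to $e^{-\mu M(\chi)}$, where $M$ is the multiplicative chaos and $\chi$ is a cutoff. Since $M$ is conformally covariant, the flow moves only $\chi$. The Ward identity for LCFT follows, and linear algebra turns it into the holomorphic factorisation.

\subsection{Related works}
In \cite{GKRV21}, the factorisation is obtained from correlation functions with arbitrarily many insertions of the stress tensor and with auxiliary vertex operators. This takes Sections 10 and 11 and Appendix D there, which Sections \ref{sec:ward} and \ref{sec:blocks} below replace. The partial traces of \cite[Section 7]{GKRV21} are replaced by (b).

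The closest later work is that of Wu and Xu \cite{WX26}, who derive the factorisation from a Ward identity for vector fields; see also \cite{GRW26} for surfaces with boundary. Their route starts from the gluing theorem of \cite{GKRV21}. It then needs the interacting Virasoro operators of \cite{BGKRV24}, the differentiability of amplitudes in the boundary parametrisation \cite{BGKR24}, and the variation of the anomaly. We need neither those operators nor that differentiability, because we vary the free measure before inserting the potential. The global theory of conformal blocks in \cite{BGKRX26} uses the bootstrap formula as an input.

Several ingredients are not new. The definition of the amplitudes, and the use of determinant gluing formulas, follow \cite{GKRV21} and Pickrell \cite{Pic08}. Doubling appears in \cite{Pic08,Lin24}, and capping in \cite{Dim07}. The idea of removing the potential near the punctures for very negative weights, and then continuing analytically, is from \cite{GKRV24,GKRV21}. That the stress tensor of the free field represents Lie derivatives is classical \cite{BPZ84,KM13}, and Virasoro operators are obtained in a similar spirit from the SLE loop measure in \cite{BJ24}. The recursion of Lemma \ref{recursion} is also classical, and is used in the same way in \cite{WX26}.

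\section{Liouville Conformal Field Theory}\label{sec:lcft}

In this section we fix the notation and state the results that we take from the literature. We write $\D$ for the open unit disk, $\T=\pl\D$, $|z|_+=\max(|z|,1)$, and $(\Phi,\rho)$ for the pairing of a distribution with a test density.

\subsection{The path integral}
Let $(\Sigma,g)$ be a closed connected surface with scalar curvature $K_g$. Let $X_g$ be its Gaussian Free Field (GFF), with covariance $2\pi\Delta_g^{-1}$ on functions of mean zero. The \emph{free measure} on fields $\phi=c+X_g$ is
\[
\M_g(F)=\Big(\frac{{\rm v}_g(\Sigma)}{\det'\Delta_g}\Big)^{\frac12}\int_\R\E\Big[F(\phi)\,e^{-\frac Q{4\pi}\int_\Sigma K_g\phi\,\dd{\rm v}_g}\Big]\dd c .
\]
Let $\phi_\eps$ be the average of $\phi$ on geodesic circles of radius $\eps$. The chaos measure is $M=\lim_{\eps\to0}\eps^{\gamma^2/2}e^{\gamma\phi_\eps}\dd{\rm v}_g$, and we write $M(\chi)=\int\chi\,\dd M$. With $V_{\alpha,\eps}=\eps^{\alpha^2/2}e^{\alpha\phi_\eps}$, the correlation functions are
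\[
\Big\langle\prod_kV_{\alpha_k}(x_k)\Big\rangle_{\Sigma,g}=\lim_{\eps\to0}\M_g\Big(e^{-\mu M(\Sigma)}\prod_kV_{\alpha_k,\eps}(x_k)\Big).
\]
Replacing $g$ by $e^\omega g$ multiplies them by \cite[Proposition 4.6]{GRV19}
\begin{equation}\label{weyl}
e^{\cL\SL^0(g,\omega)-\sum_k\Delta_{\alpha_k}\omega(x_k)},\qquad \SL^0(g,\omega)=\frac1{96\pi}\int_\Sigma(|d\omega|_g^2+2K_g\omega)\,\dd{\rm v}_g .
\end{equation}

In a chart where $g=e^\omega|dz|^2$ we use the field $\Phi=\phi+\frac Q2\omega$. Then $M=M_\Phi$ is the chaos of $\Phi$ for the Euclidean metric. A conformal map $f$ acts by $f^*\Phi=\Phi\circ f+Q\log|f'|$, and almost surely \cite[Proposition 2.1]{DS11}
\begin{equation}\label{covariance}
M_{f^*\Phi}(\chi)=M_\Phi(\chi\circ f^{-1}).
\end{equation}

We freely use the Markov property of the GFF and the Girsanov transform. The latter includes the rule that weighting by $M(\dd x)$ shifts the field by $\gamma$ times its covariance with the value at $x$. For $c=0$, the mass $M(B)$ of a ball has all negative moments and a moment of some order larger than $1$ \cite[Theorems 2.11, 2.12]{RV14}.

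\subsection{The Riemann sphere and the DOZZ formula}
Let $X$ be the GFF on $\hat\C$ with covariance $G(x,y)=\log\frac{|x|_+|y|_+}{|x-y|}$. Set $\Phi_0=X-2Q\log|\cdot|_+$ and
\[
\M(F)=\int_\R e^{-2Qc}\,\E[F(c+\Phi_0)]\,\dd c .
\]
For a smooth metric $\hat g=\hat g(z)|dz|^2$ on $\hat\C$, write $\hat g(z)=e^{\hat\omega}|z|_+^{-4}$ and
\[
\SL(\hat g)=\frac1{96\pi}\int_\C|\nabla\hat\omega|^2\dd x+\frac1{12\pi}\int_0^{2\pi}\hat\omega(e^{i\theta})\,\dd\theta .
\]
Then $\SL(e^\omega\hat g)=\SL(\hat g)+\SL^0(\hat g,\omega)$. By Polyakov's formula \cite{OPS88}, the number
\[
Z_0=({\rm v}_{\hat g}(\hat\C)/{\det}'\Delta_{\hat g})^{1/2}e^{-\SL(\hat g)}
\]
does not depend on $\hat g$. Moreover,
\begin{equation}\label{spherelaw}
\text{under }\M_{\hat g},\text{ the field }\Phi\text{ has distribution }Z_0\,e^{\cL\SL(\hat g)}\,\M .
\end{equation}
Indeed, $\dd c$ is translation invariant, so we may replace $X_{\hat g}$ by $X$. The curvature term becomes $e^{-2Qc}\exp(-\frac Q{4\pi}\int\nabla\hat\omega\cdot\nabla X)$. The Girsanov transform and a shift of $c$ then produce the factor $e^{6Q^2\SL(\hat g)}$.

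Throughout, $z_1=-\frac12$, $z_2=\frac12$, $z_3=\frac{i\sqrt3}2$. These points lie in $\D$ and are at mutual distance $1$. With $\bar\alpha=\alpha_1+\alpha_2+\alpha_3$, the DOZZ constant is
\[
\dozz(\bs\alpha)=\Big(\pi\mu\tfrac{\Gamma(\gamma^2/4)}{\Gamma(1-\gamma^2/4)}\big(\tfrac\gamma2\big)^{2-\frac{\gamma^2}2}\Big)^{\frac{2Q-\bar\alpha}\gamma}\frac{\Upsilon'(0)\prod_k\Upsilon(\alpha_k)}{\Upsilon(\frac{\bar\alpha}2-Q)\prod_k\Upsilon(\frac{\bar\alpha}2-\alpha_k)} .
\]
Here $\Upsilon=\Upsilon_{\gamma/2}$ is Zamolodchikov's entire function, whose zeros form the set $(-\frac\gamma2\N-\frac2\gamma\N)\cup(Q+\frac\gamma2\N+\frac2\gamma\N)$. On the convex set
\[
\mc D=\{\bs\alpha\in\C^3\,|\,\Re\alpha_k\le Q,\ \Re\bar\alpha>2Q\},
\]
we have $\Re\alpha_k>0$, and the arguments in the denominator have real part in $(0,Q)$. So $\dozz$ is holomorphic near $\mc D$, and on $\mc D$ it vanishes only if some $\alpha_k=Q$.

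\begin{theorem}[\cite{KRV20}]\label{dozz}
For real $\alpha_k<Q$ with $\bar\alpha>2Q$,
\[
\int_\R e^{(\bar\alpha-2Q)c}\,\E\Big[\exp\Big(-\mu\int_\C e^{\gamma\sum_k\alpha_kG(x,z_k)}M_{c+\Phi_0}(\dd x)\Big)\Big]\dd c=\tfrac12\dozz(\bs\alpha).
\]
\end{theorem}

\subsection{Hilbert space and spectral resolution}
A field on $\T$ is written $\varphi=c+\sum_{n\ne0}\varphi_ne^{in\theta}$. Let $\mu_0$ be the product of $\dd c$ with the law of $X|_\T$, under which the $\varphi_n=\overline{\varphi_{-n}}$, $n>0$, are independent complex Gaussians with $\E|\varphi_n|^2=\frac1{2n}$. With $c_-=\min(c,0)$, set
\[
\mc H_\beta=\{u\,|\,e^{\beta c_-}u\in L^2(\mu_0)\},\qquad\beta\in\R .
\]
The spaces $\mc H_\beta$ and $\mc H_{-\beta}$ are in duality through $\int uu'\,\dd\mu_0$, and we write $\langle u,u'\rangle=\int u\overline{u'}\,\dd\mu_0$.

Let $X_\D$ be the Dirichlet GFF on $\D$ and $P\varphi$ the harmonic extension of $\varphi$. For a functional $F$ of a field $\Phi$ on $\D$, and a function $u$ of $\varphi$, put
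\[
U[F](\varphi)=e^{-Qc}\,\E[F(X_\D+P\varphi)],\qquad u^\sharp=e^{Qc}u .
\]
Thus $U[u^\sharp(\Phi|_\T)]=u$. The Liouville semigroup of \cite{GKRV24} is self-adjoint on $\mc H_0$ and bounded on each $\mc H_\beta$. With $r=e^{-t}$ and $\A_r=\{r\le|w|\le1\}$, it is given by
\begin{equation}\label{FK}
e^{-t\mb H}u=U\Big[e^{-\mu M(\A_r)}\,u^\sharp\big(\Phi(r\,\cdot)|_\T+Q\log r\big)\Big].
\end{equation}
(A Girsanov transform turns this into the usual Feynman--Kac formula.)

For $n>0$ let
\[
\mb a_n=-\tfrac12\pl_{\varphi_n},\qquad\mb a_{-n}=n\varphi_n-\tfrac12\pl_{\varphi_{-n}},\qquad\mb a_0=-\tfrac12(\pl_c+Q).
\]
The free Virasoro operators are
\[
\mb L_n=-(n+1)Q\,\mb a_n-\sum_{n'\in\mathbb Z}:\!\mb a_{n-n'}\mb a_{n'}\!:\,,
\]
where the factor with the larger index is placed on the right. The operators $\tilde{\mb L}_n$ are obtained by exchanging $\varphi_{n'}$ and $\varphi_{-n'}$ for all $n'$. These are two commuting representations of central charge $\cL$ on the space $\mc E_\alpha=e^{(\alpha-Q)c}\,\C[\varphi_n,n\ne0]$. For both, $\Psi^0_\alpha=e^{(\alpha-Q)c}$ is a highest weight vector of weight $\Delta_\alpha$.

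Let $\mc T$ be the set of Young diagrams. For $\nu\in\mc T$, let $\mb L_{-\nu}$ be the ordered product of the $\mb L_{-\nu(i)}$ and $|\nu|=\sum_i\nu(i)$. The state
\[
\Psi^0_{\alpha,\nu,\tilde\nu}=\mb L_{-\nu}\tilde{\mb L}_{-\tilde\nu}\Psi^0_\alpha
\]
has \emph{level} $\ell=|\nu|+|\tilde\nu|$. It is an eigenvector of $\mb H^0=\mb L_0+\tilde{\mb L}_0$ with eigenvalue $2\Delta_\alpha+\ell$. Finally, $\mb F_p(\nu,\nu')$ denotes the Gram matrix of the Verma module of weight $\Delta_{Q+ip}$. It is real, positive definite, and zero unless $|\nu|=|\nu'|$.

\begin{theorem}[{\cite[Sections 6--8]{GKRV24}}]\label{spectral}
There are connected open sets $W_0=\{\Re\alpha<Q\}\supset W_1\supset\cdots$, each invariant under conjugation, containing a half-line $(-\infty,a_\ell)$ and having $Q+i\R$ in its boundary, and there are functions $\Psi_{\alpha,\nu,\tilde\nu}$ with the following properties.
\begin{enumerate}
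\item The map $\alpha\mapsto\Psi_{\alpha,\nu,\tilde\nu}$ is holomorphic on $W_{|\nu|+|\tilde\nu|}$ and continuous up to $Q+i\R$, with values in $\mc H_\beta$ wherever $\beta>Q-\Re\alpha$.
\item For $\alpha$ real and sufficiently negative, $e^{-t\mb H}e^{t\mb H^0}\Psi^0_{\alpha,\nu,\tilde\nu}\to\Psi_{\alpha,\nu,\tilde\nu}$ as $t\to\infty$, in $\mc H_\beta$ for some $\beta$.
\item For all real $\alpha<Q$, the state $\Psi_\alpha=\Psi_{\alpha,\emptyset,\emptyset}$ is
\[
\Psi_\alpha=e^{(\alpha-Q)c}\,\E\Big[\exp\Big(-\mu\int_\D|w|^{-\gamma\alpha}M_{X_\D+P\varphi}(\dd w)\Big)\Big].
\]
\item For $\lambda=(p,\nu,\tilde\nu)\in\R_+\times\mc T^2$, put $E_\lambda=2\Delta_{Q+ip}+|\nu|+|\tilde\nu|$ and
\[
H^\pm_\lambda=\sum_{\nu',\tilde\nu'}\mb F_p^{-1/2}(\nu,\nu')\,\mb F_p^{-1/2}(\tilde\nu,\tilde\nu')\,\Psi_{Q\pm ip,\nu',\tilde\nu'} .
\]
Let $\dd\lambda$ be $\frac{\dd p}{2\pi}$ times the counting measure. Then for $\delta>0$, $t\ge0$ and $u,u'\in\mc H_{-\delta}$,
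\[
\langle e^{-t\mb H}u,u'\rangle=\int e^{-tE_\lambda}\langle u,H^+_\lambda\rangle\langle H^+_\lambda,u'\rangle\,\dd\lambda .
\]
\end{enumerate}
\end{theorem}

\section{Plumbing coordinates and conformal blocks}\label{sec:plumbing}

In this section we define the terms of \eqref{bootstrap} and state the theorem precisely. A \emph{chart} is an injective holomorphic map from a neighbourhood of $\overline\D$ to $\hat\C$. Charts are called disjoint if the images of $\overline\D$ are disjoint.

\subsection{Plumbing}
Take $N=2\mb g-2+m\ge1$ copies of $\hat\C$. The point $z_k$ of the $j$-th copy is the \emph{slot} $a=(j,k)$. Among the $3N$ slots, $2L$ are paired by the edges $(i^+,i^-)$, $i=1,\dots,L$, of a connected graph, in which loops are allowed. The other $m$ slots are the marked points.

Each paired slot has a chart $\psi_a$ with $\psi_a(0)=z_k$. On each sphere these charts are disjoint and avoid the marked points. Each sphere, minus its paired slots, carries a smooth conformal metric $g_j$ equal to $|dw|^2/|w|^2$ in each of these charts. For $0<|q_i|<1$, remove the disks $\psi_{i^\pm}(|q_i|\overline\D)$ and identify
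\[
\psi_{i^+}(w)\sim\psi_{i^-}(q_i/w),\qquad|q_i|<|w|<1 .
\]
This defines $(\Sigma_{\mb q},g_{\mb q})$. Such families cover the moduli space \cite{HV10}.

Given $\mb p\in\R_+^L$, we attach a weight to each slot. A marked slot keeps its weight $\alpha_a<Q$, and $\alpha_{i^\pm}=Q\pm ip_i$. Write $\bs\alpha_j=(\alpha_{(j,1)},\alpha_{(j,2)},\alpha_{(j,3)})$. The Seiberg bound on the building blocks, which is the hypothesis of \cite[Theorem 8.4]{GKRV21}, reads
\begin{equation}\label{seiberg}
\bs\alpha_j\in\mc D\quad\text{for }j=1,\dots,N .
\end{equation}
It does not depend on $\mb p$. We set $\bs\rho(\bs\alpha,\mb p)=\prod_j\dozz(\bs\alpha_j)$, which is nonzero when all $p_i>0$.

Fix a radial metric $g_\bullet=e^{\omega_\bullet}|dw|^2$ on $\overline\D$, with $\omega_\bullet=0$ near $0$ and $\omega_\bullet=-2\log|w|$ near $\T$. We call $(\overline\D,g_\bullet)$ the \emph{cap}, and put $s_\bullet=\frac1{96\pi}\int_\D|\nabla\omega_\bullet|^2\dd x$. Let $\hat g_j$ be the smooth metric on $\hat\C$ obtained by replacing $g_j$ with $g_\bullet$ in the charts of the paired slots. Define
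\begin{equation}\label{constant}
C_g(\bs\alpha,\mb p)=\frac{2\pi\,Z_0^{1-\mb g}}{(4\pi)^N}\,e^{-2L\cL s_\bullet}\prod_{j=1}^N\Big(e^{\cL\SL(\hat g_j)}\prod_{k=1}^3\hat g_j(z_k)^{-\Delta_{\alpha_{(j,k)}}}\Big).
\end{equation}

\subsection{Conformal blocks}\label{sub:blocks}
Consider one sphere, with charts $\psi_k$ and conformal weights $\Delta_k$. Let $I\subset\{1,2,3\}$ be the set of its paired slots. For a meromorphic vector field $v=v(z)\pl_z$ on $\hat\C$ with poles in $\{z_1,z_2,z_3\}$, write
\[
v_k=\frac{v\circ\psi_k}{\psi_k'}=\sum_nv_{k,n}w^{n+1}.
\]
On a tensor product of three highest weight modules, define
\begin{equation}\label{Lv}
L_v=\sum_{k=1}^3\Big(\sum_nv_{k,n}L_n^{(k)}-\frac{\cL}{12}\operatorname{Res}_0(v_k\,\Sch_{\psi_k})\Big).
\end{equation}
Here $\Sch$ is the Schwarzian derivative and $L_n^{(k)}$ acts on the $k$-th factor. The operator $\tilde L_v$ is defined with $\tilde L_n$ and the complex conjugate coefficients.

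Let $\mc V$ be the tensor product of the Verma modules of weight $\Delta_k$ for $k\in I$, and of the highest weight lines for $k\notin I$. It has the basis $L_{-\bs\nu}e$, $\bs\nu\in\mc T^I$, where $e$ is the highest weight vector. Call $v$ \emph{allowed} if it vanishes at $z_k$ for each $k\notin I$. Then $L_v$ preserves $\mc V$. A marked slot contributes the scalar $\Delta_kv'(z_k)$, whichever chart is used there.

\begin{lemma}\label{recursion}
There are polynomials $\w(\bs\nu)$ in $\Delta_1,\Delta_2,\Delta_3$, with $\w(\bs\emptyset)=1$ and coefficients depending only on $\cL$ and on the charts, with the following property. If a linear form $B$ on $\mc V$ satisfies $B\circ L_v=0$ for all allowed $v$, then $B(L_{-\bs\nu}e)=\w(\bs\nu)B(e)$.
\end{lemma}

\begin{proof}
Let $k\in I$, $n\ge1$ and $\{k,k',k''\}=\{1,2,3\}$. The field
\[
v=\psi_k'(0)^n\,\frac{(z-z_{k'})(z-z_{k''})}{(z_k-z_{k'})(z_k-z_{k''})}\,(z-z_k)^{1-n}\,\pl_z
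\]
is regular at $\infty$ and allowed, and $v_k=w^{1-n}(1+O(w))$. Hence $L_v=L_{-n}^{(k)}+L'$, where $L'$ raises the level by less than $n$. The relation $B(L^{(k)}_{-n}\xi)=-B(L'\xi)$ and the commutation relations give $\w$ by induction on the level.
\end{proof}

Let $\w_j$ be these polynomials for the $j$-th sphere. The \emph{conformal block} is the power series
\begin{equation}\label{block}
\mc F_{\mb p}(\bs\alpha,\mb q)=\sum_{(\nu_a)\in\mc T^{2L}}\ \prod_{i=1}^Lq_i^{|\nu_{i^+}|}\,\mb F_{p_i}^{-1}(\nu_{i^+},\nu_{i^-})\prod_{j=1}^N\w_j(\bs\nu_j).
\end{equation}
The sum assigns a Young diagram to each paired slot, and $\bs\nu_j$ collects those of the $j$-th sphere. The constant term is $1$.

\begin{theorem}[\textbf{Conformal bootstrap}]\label{precise}
Assume \eqref{seiberg}. There is a null set $\mc N\subset\R_+$, independent of the surface and of the weights, such that the power series \eqref{block} converges on $\D^L$ whenever $p_1,\dots,p_L\notin\mc N$. For $0<|q_i|<1$, formula \eqref{bootstrap} holds with the constant \eqref{constant}, and the integral converges absolutely.
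\end{theorem}

\begin{remark}\label{rem:constant}
In \cite{GKRV21} the block is built from ratios of matrix coefficients of pants amplitudes. By Theorem \ref{factorisation} below, these ratios are the $\w_j$, so the blocks are the same.

The constant of \cite{GKRV21}, prefactor included, involves a disk normalisation $Z_{\D,g_\D}$. It equals \eqref{constant} when $Z_{\D,g_\D}^2=Z_0/\sqrt2$, which is the value forced by gluing two disks; see \eqref{capvalue}. Here $Z_0=2^{2/3}\pi^{1/2}e^{2\zeta_R'(-1)-1/12}$, with $\zeta_R$ the Riemann zeta function. The value of $Z_{\D,g_\D}^2$ given by the arXiv version of \cite{GKRV21} is $e$ times larger, apparently because of the sign of a boundary term. For the one-point function on the flat torus we thus obtain the prefactor $\frac12$ instead of $\frac1{2e}$.

A formal check, not used below, supports this. Let $|q|=e^{-t}$ and $\alpha\downarrow0$. Then $\alpha\langle V_\alpha\rangle$ tends to $({\rm v}_g/\det'\Delta_g)^{1/2}=\sqrt{2\pi/t}\,|\eta(q)|^{-2}$, where $\eta$ is Dedekind's function. On the other side, $\alpha\,\dozz(Q+ip,\alpha,Q-ip)\to4$ and $q^{-1/24}\mc F_p\to1/\eta(q)$. Finally $\frac12\cdot4\int_0^\infty e^{-tp^2/2}\dd p=\sqrt{2\pi/t}$.
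\end{remark}

\section{Amplitudes and gluing}\label{sec:gluing}

In this section we prove the cutting formula, deduce the bounds on amplitudes, and normalise the amplitudes of genus zero.

\subsection{The cutting formula}
A \emph{piece} is a compact connected surface $(\mc S,g)$ with $b\ge1$ boundary circles, each with a collar isometric to $[0,d]\times\T$. We parametrise the circles by arclength. The choice does not matter, because $\mu_0$ is invariant under isometries of $\T$. On $L^2(\T)^b$ we use the product $(\cdot,\cdot)$ given by $\dd\theta/2\pi$.

Let $P\varphi$ be the harmonic extension to $\mc S$. The Dirichlet-to-Neumann operator $\mb D_{\mc S}$ is the symmetric operator with $\int_{\mc S}|dP\varphi|^2=2\pi(\varphi,\mb D_{\mc S}\varphi)$. Let $\mb D$ be the Fourier multiplier by $|n|$.

The operator $\mb K_{\mc S}=\mb D_{\mc S}-\mb D$ is smoothing. To see this, let $\eta$ be the value of $P\varphi$ at the inner end of a collar. Separation of variables gives, on that boundary circle,
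\[
(\mb D_{\mc S}\varphi)_n=|n|\big(\varphi_n\coth(|n|d)-\eta_n/\sinh(|n|d)\big),\qquad n\ne0 .
\]
If $\varphi$ is a Fourier basis vector, then $|\eta_n|\le1$ by the maximum principle. So the matrix entries of $\mb K_{\mc S}$ decay exponentially in the row index, uniformly in the column index. By symmetry they decay exponentially in both.

For a functional $F$ of the field on $\mc S$, the \emph{amplitude} is
\[
\mc A_{\mc S}[F](\varphi)=(\det\Delta_{\mc S,D})^{-\frac12}\,e^{-\frac12(\varphi,\mb K_{\mc S}\varphi)}\,\E\Big[F(\phi)\,e^{-\frac Q{4\pi}\int_{\mc S}K_g\phi\,\dd{\rm v}_g}\Big].
\]
Here $\phi=X_{\mc S}+P\varphi$, where $X_{\mc S}$ is the Dirichlet GFF and $\Delta_{\mc S,D}$ the Dirichlet Laplacian.

\begin{lemma}[\textbf{Cutting formula}]\label{cutting}
Suppose that $\kappa\ge1$ disjoint curves cut the closed surface $(\Sigma,g)$ into pieces $\mc S$. For nonnegative functionals $F_{\mc S}$ of $\phi|_{\mc S}$,
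\[
\M_g\Big(\prod_{\mc S}F_{\mc S}\Big)=\frac{2\pi}{(\sqrt2\,\pi)^\kappa}\int\prod_{\mc S}\mc A_{\mc S}[F_{\mc S}]\,\dd\mu_0^{\kappa},
\]
where the two sides of a curve carry the same field.
\end{lemma}

\begin{proof}
On $L^2(\T)^\kappa$ let $\mb R=\sum_{\mc S}\mb D_{\mc S}=2\mb D+\mb K$, with $\mb K=\sum_{\mc S}\mb K_{\mc S}$. This operator is nonnegative, and its kernel is spanned by $(1,\dots,1)$. Let $\Pi$ be the orthogonal projection on this kernel.

The Dirichlet space of $\Sigma$ is the orthogonal sum of the spaces $H^1_0(\mc S)$ and of the piecewise harmonic functions. On the latter, the action $\frac1{4\pi}\int|d\phi|^2$ equals $\frac12(\varphi,\mb R\varphi)$. Hence, under $\dd c\otimes\mathbb P$, we have $c+X_g=\sum_{\mc S}X_{\mc S}+P\varphi$ with independent terms. The distribution $\mathfrak m$ of the trace $\varphi$ is Lebesgue measure for its overall mean, times the Gaussian law of covariance $\mb R^{-1}$ on the orthogonal complement.

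Let $\Pi_0$ be the projection on the locally constant functions and $\mb R_0=2\mb D+\Pi_0$. Write $\mathsf N(\cdot)$ for the centred Gaussian law of given covariance. Then
\[
e^{-\frac12(\varphi,\Pi\varphi)}\mathfrak m=\sqrt{2\pi/\kappa}\;\mathsf N\big((\mb R+\Pi)^{-1}\big),\qquad e^{-\frac12(\varphi,\Pi_0\varphi)}\mu_0^\kappa=(2\pi)^{\kappa/2}\,\mathsf N(\mb R_0^{-1}).
\]
The difference $\mb B=\mb R+\Pi-\mb R_0$ is smoothing. Diagonalising the trace class operator $\mb R_0^{-1/2}\mb B\mb R_0^{-1/2}>-1$ shows that the first Gaussian law has density $\det_{\rm Fr}(1+\mb R_0^{-1}\mb B)^{1/2}e^{-\frac12(\varphi,\mb B\varphi)}$ with respect to the second.

For a smoothing perturbation, this Fredholm determinant is the ratio of the zeta determinants of $\mb R+\Pi$ and $\mb R_0$ \cite[Proposition 6.4]{KV94}. The zeta function of $\mb R_0$ is $\kappa(1+2^{1-s}\zeta_R(s))$, so $\det\mb R_0=\pi^\kappa$. Therefore
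\[
\mathfrak m=\sqrt{2\pi/\kappa}\,(\sqrt2\,\pi)^{-\kappa}\,({\det}'\mb R)^{\frac12}\,e^{-\frac12(\varphi,\mb K\varphi)}\,\mu_0^\kappa .
\]
We conclude with the formula of Burghelea, Friedlander and Kappeler \cite[Theorem B$^*$]{BFK92}, whose local constant is $1$ for flat collars (see also \cite{Lee03}). The curves have total length $2\pi\kappa$, and the formula reads
\[
\frac{\det'\Delta_g}{{\rm v}_g(\Sigma)}=\frac{\det'\mb R}{2\pi\kappa}\prod_{\mc S}\det\Delta_{\mc S,D}.\qedhere
\]
\end{proof}

\begin{remark}
Segal's gluing axiom for a surface with boundary follows, although we shall not need it. Apply the lemma to the double, with and without the interior cuts, and with an arbitrary function of the boundary field on the mirror half. Each interior cut contributes the factor $(\sqrt2\pi)^{-1}$.
\end{remark}

\subsection{Bounds on amplitudes}
An \emph{observable of mass $s$} on $\mc S$ is a functional $(\phi,\rho)+{\rm const}$, where $\rho$ is a smooth real density of total mass $s$, supported in the interior of $\mc S$.

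\begin{lemma}\label{bounds}
Let $Y,Y'$ be observables of masses $1,0$ on a piece $\mc S$, and let $\beta_1,\dots,\beta_b\in\R$.
\begin{enumerate}
\item If $\sum_k\beta_k<-Q\chi(\mc S)$, then $\mc A_{\mc S}[(1+|Y'|)e^{-\mu M(\mc S)}]\in\bigotimes_k\mc H_{-\beta_k}$.
\item For all $\beta_k$ and all $R>0$, $\mc A_{\mc S}[(1+|Y'|)\mb 1_{|Y|\le R}]\in\bigotimes_k\mc H_{-\beta_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A piece and its mirror image have the same amplitudes. By Lemma \ref{cutting}, the squared norm is thus a constant times an integral for the free measure of the double, with the weight $\prod_ke^{-2\beta_k(c_k)_-}$. Here $c_k$ is the mean of $\phi=c+X_g$ on the $k$-th circle.

The variables $c_k-c$ and $Y'$ are Gaussian and do not depend on $c$. The curvature term contributes $e^{-2Q\chi(\mc S)c}$ times the exponential of a Gaussian variable. So the squared norm is at most
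\[
\int_\R e^{-2c_-\sum_k\beta_k-2Q\chi(\mc S)c}\,\E[\Xi\,F]\,\dd c ,
\]
where $\Xi$ has all moments and does not depend on $c$. In case (1), $F=e^{-\mu M(\mc S)}$. Then $\E[\Xi F]$ is bounded, and it decays faster than any exponential as $c\to+\infty$, by the negative moments of $M$. The condition on $\sum_k\beta_k$ gives convergence at $-\infty$. In case (2), $F=\mb 1_{|Y|\le R}$, and $\E[\Xi F]$ has Gaussian decay in $c$.
\end{proof}

\subsection{Pieces of genus zero}
For the cap, $\frac Q{4\pi}\int K_{g_\bullet}P\varphi\,\dd{\rm v}_{g_\bullet}=Qc$ because the metric is radial. The rest of the curvature term shifts $X_\D$ by $-\frac Q2\omega_\bullet$. Also $\mb K_\D=0$. Hence, viewing $F$ as a functional of $\Phi=\phi+\frac Q2\omega_\bullet$,
\[
\mc A_{\overline\D}[F]=z_\bullet\,U[F]\quad\text{for a constant }z_\bullet>0 .
\]

Let $\mc S=\hat\C\setminus\bigcup_{k\le b}\psi_k(\D)$ for disjoint charts $\psi_k$, with a conformal metric equal to $|dw|^2/|w|^2$ near $\T$ in each chart. Let $\hat g_{\mc S}$ be the metric on $\hat\C$ obtained by adding caps. The $k$-th boundary field $\varphi_k$ is the trace of $\psi_k^*\Phi$ on $\T$. Define $\mc B_{\mc S}$ by
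\begin{equation}\label{defB}
\mc A_{\mc S}=\frac{Z_0\,e^{\cL\SL(\hat g_{\mc S})}}{2\pi}\Big(\frac{\sqrt2\,\pi}{z_\bullet}\Big)^b\mc B_{\mc S}.
\end{equation}
By Lemma \ref{cutting} and \eqref{spherelaw}, if $F$ is a functional of $\Phi|_{\mc S}$ and the $F_k$ are functionals on $\D$,
\begin{equation}\label{markov}
\M\Big(F\prod_{k=1}^bF_k(\psi_k^*\Phi)\Big)=\int\mc B_{\mc S}[F]\prod_{k=1}^bU[F_k](\varphi_k)\,\dd\mu_0^b .
\end{equation}
This holds for nonnegative functionals, and hence for integrable complex ones. It characterises $\mc B_{\mc S}$, which therefore does not depend on the metric.

Take for $\mc S$ the cap itself, with $\psi_1(w)=1/w$. Then $\mc B_{\overline\D}$ is a multiple of $U$. Under $\M$, the trace $\Phi|_\T$ has distribution $e^{-2Qc}\mu_0$, so \eqref{markov} gives $\mc B_{\overline\D}=U$. Since $\SL(\hat g_{\mc S})=2s_\bullet$, formula \eqref{defB} becomes
\begin{equation}\label{capvalue}
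z_\bullet^2=Z_0\,e^{2\cL s_\bullet}/\sqrt2 .
\end{equation}

Now let a surface of genus $\mb g$ be cut along $\kappa$ curves into pieces of genus zero. There are $\kappa+1-\mb g$ pieces, and their numbers $b_{\mc S}$ of boundary circles add up to $2\kappa$. Lemma \ref{cutting}, \eqref{defB} and \eqref{capvalue} give
\begin{equation}\label{cutB}
\M_g\Big(\prod_{\mc S}F_{\mc S}\Big)=2\pi\Big(\frac{Z_0}{2\pi}\Big)^{1-\mb g}\prod_{\mc S}e^{\cL(\SL(\hat g_{\mc S})-b_{\mc S}s_\bullet)}\int\prod_{\mc S}\mc B_{\mc S}[F_{\mc S}]\,\dd\mu_0^\kappa .
\end{equation}

\section{Amplitudes of annuli}\label{sec:annuli}

In this section we expand the amplitude of a plumbing annulus in eigenstates. Let $q=re^{i\vartheta}$ with $r=e^{-t}<1$, and give $\A_r$ the metric $|dw|^2/|w|^2$. Its two neighbours in the plumbing see the boundary fields $\varphi(\theta)=\phi(e^{i\theta})$ and $\varphi'(\theta)=\phi(qe^{-i\theta})$. Let $K_q(\varphi,\varphi')=\mc B_{\A_r}[e^{-\mu M(\A_r)}]$ in these variables.

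Cap $\A_r$ with the charts $1/w$ and $qw$. The function $\hat\omega$ then vanishes on $\T$ and equals $-2\log|w|$ on $\A_r$. Hence
\begin{equation}\label{anomaly}
\SL(\hat g_{\A_r})-2s_\bullet=\frac1{96\pi}\int_{\A_r}\frac{4\,\dd x}{|x|^2}=\frac t{12}.
\end{equation}

\begin{proposition}\label{annulus}
For all $t,\delta>0$ we have
\begin{equation}\label{HS}
\int e^{-tE_\lambda}\|H_\lambda^\pm\|^2_{\mc H_\delta}\,\dd\lambda<\infty .
\end{equation}
Moreover, as an absolutely convergent integral in $\mc H_\delta\otimes\mc H_\delta$,
\begin{equation}\label{expansion}
K_q=\int|q|^{2\Delta_{Q+ip}}\,q^{|\nu|}\,\bar q^{|\tilde\nu|}\;H^+_\lambda\otimes H^-_\lambda\;\dd\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Let $(\mb O_\vartheta u)(\varphi)=u(\varphi(\vartheta-\cdot))$. This is an isometric involution of each $\mc H_\beta$. Apply \eqref{markov} to the annulus, then to the disk, and use \eqref{FK}. For $u,u'\ge0$ we get
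\begin{equation}\label{kernel}
\int K_q\,(u\otimes u')\,\dd\mu_0^2=\M\big(u^\sharp(\varphi)\,e^{-\mu M(\A_r)}\,u'^\sharp(\varphi')\big)=\int u\;e^{-t\mb H}\mb O_\vartheta u'\,\dd\mu_0 .
\end{equation}
By Lemma \ref{bounds}, $K_q\in\mc H_0\otimes\mc H_\delta$. So $e^{-t\mb H}:\mc H_{-\delta}\to\mc H_0$ is Hilbert--Schmidt for every $t>0$. Let $(u_n)$ be an orthonormal basis of $\mc H_{-\delta}$. By Theorem \ref{spectral}(4) and Tonelli's theorem,
\[
\infty>\sum_n\|e^{-t\mb H/2}u_n\|_{\mc H_0}^2=\int e^{-tE_\lambda}\sum_n|\langle u_n,H_\lambda^+\rangle|^2\dd\lambda=\int e^{-tE_\lambda}\|H^+_\lambda\|^2_{\mc H_\delta}\dd\lambda .
\]

Next, we claim that
\begin{equation}\label{symmetry}
\overline{\mb O_\vartheta\Psi_{\alpha,\nu,\tilde\nu}}=e^{i\vartheta(|\nu|-|\tilde\nu|)}\,\Psi_{\overline\alpha,\nu,\tilde\nu},
\end{equation}
where $\overline\alpha$ is the complex conjugate. Take $\alpha$ real. Then $\Psi^0_{\alpha,\nu,\tilde\nu}/\Psi^0_\alpha$ is a real combination of monomials $\varphi_{n_1}\cdots\varphi_{n_l}$ with $\sum_in_i=|\nu|-|\tilde\nu|$. The map $u\mapsto\overline{\mb O_\vartheta u}$ sends $\varphi_n$ to $e^{in\vartheta}\varphi_n$, so \eqref{symmetry} holds for the free states. This map commutes with $e^{-t\mb H}$ by \eqref{FK}. By Theorem \ref{spectral}(2), \eqref{symmetry} holds for very negative $\alpha$. Both sides are antiholomorphic, so it extends to $Q+i\R$.

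Thus $\overline{\mb O_\vartheta H^+_\lambda}=e^{i\vartheta(|\nu|-|\tilde\nu|)}H^-_\lambda$. This gives \eqref{HS} for $H^-_\lambda$, and the absolute convergence in \eqref{expansion}. By \eqref{kernel} and Theorem \ref{spectral}(4), the two sides of \eqref{expansion} have the same pairing with $u\otimes u'$ for all $u,u'\in\mc H_{-\delta}$.
\end{proof}

\section{Ward identities}\label{sec:ward}

In this section we prove that the pants amplitude, evaluated on eigenstates, is annihilated by $L_v$ and $\tilde L_v$. We fix disjoint charts $\psi=(\psi_1,\psi_2,\psi_3)$ with $\psi_k(0)=z_k$, and the pair of pants $\mc P=\hat\C\setminus\bigcup_k\psi_k(\D)$. We also fix a meromorphic vector field $v$ with poles in $\{z_1,z_2,z_3\}$.

Let $f_s$, $s\in\R$ small, be the flow of $v$ away from its poles. Then $\pl_sf_s^*\Phi=\dot\Phi\circ f_s$, where
\[
\dot\Phi=\big(v\,\pl\Phi+\tfrac Q2v'\big)+\big(\bar v\,\bar\pl\Phi+\tfrac Q2\overline{v'}\big).
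\]
Each bracket is invariant under changes of coordinate. So $\infty$ is an ordinary point, and test densities are smooth $2$-forms on $\hat\C$. We write $\Lambda_v=L_v+\tilde L_v$, acting on Verma modules or, through $\mb L_n$ and $\tilde{\mb L}_n$, on the spaces $\mc E_\alpha$.

\subsection{The free field}
Let $\alpha_1,\alpha_2,\alpha_3$ be real. To $u\in\mc E=\bigotimes_k\mc E_{\alpha_k}$ we attach the functional
\[
V_\psi(u)=e^{Q(c_1+c_2+c_3)}\,u(\varphi_1,\varphi_2,\varphi_3),\qquad\varphi_k=\psi_k^*\Phi|_\T .
\]

\begin{lemma}[\textbf{Free Ward identity}]\label{freeward}
Assume that $\infty\notin\bigcup_k\psi_k(\overline\D)$. Let $\Omega\subset\hat\C$ be open, with $f_s(\overline\Omega)$ in the interior of $\mc P$ for $0\le s\le s_0$. Let $Y=(\Phi,\rho_0)$, where $\rho_0$ is a smooth real density of mass $1$ supported in $\Omega$. Let $F$ be a bounded measurable functional of $\Phi|_\Omega$ that vanishes when $|Y|$ is large. Then for $u\in\mc E$ and $0\le s\le s_0$,
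\begin{equation}\label{integrated}
\M\big(F(f_s^*\Phi)V_\psi(u)\big)-\M\big(F(\Phi)V_\psi(u)\big)=-\int_0^s\M\big(F(f_{s'}^*\Phi)V_\psi(\Lambda_vu)\big)\,\dd s' .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: exponentials in the disk.} Let $\sigma$ be a smooth complex density of mass $\alpha$, supported in $\frac12\D$, equal to a radial function times a trigonometric polynomial. Put $\tau_n=\int w^n\sigma$ and $\tau_{-n}=\int\bar w^n\sigma$ for $n\ge0$. The family $(\tau_n)_{n\ne0}$ can be any finitely supported one, and for some constant $C_\sigma\ne0$,
\[
u_\sigma:=U[e^{(\Phi,\sigma)}]=C_\sigma\,e^{(\alpha-Q)c}\exp\sum_{n\ne0}\tau_n\varphi_n .
\]
Let $J$ be the convolution of $\pl\Phi$ with a smooth radial probability density supported in $\frac18\D$. For $|w|=\frac34$, put $T(w)=Q\,\pl J(w)-J(w)^2$.

Weighting by $e^{(\Phi,\sigma)}$ turns $\Phi$ into $X_\D+h$, where $h=P\varphi+\int G_\D(\cdot,x)\sigma(\dd x)$ and $G_\D(w,x)=\log\frac{|1-w\bar x|}{|w-x|}$. For complex $\sigma$, this Girsanov rule is valid on polynomials in the field. The function $h$ is harmonic for $\frac12<|w|<1$, so the convolution leaves it unchanged. There,
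\[
\pl h=\sum_na_nw^{-n-1},\qquad a_n=-\tfrac12\tau_n\ \ (n\ge0),\qquad a_{-n}=n\varphi_n-\tfrac12\tau_{-n}\ \ (n>0).
\]
The centred part of $J(w)$ has square of mean zero. Indeed, $\log|w-x|$ contributes nothing by rotation invariance, and $\pl_w\pl_x$ kills $\log|1-w\bar x|$.

On the other hand, $\mb a_nu_\sigma=a_nu_\sigma$. Also $:\!\mb a_n\mb a_{n'}\!:u_\sigma=a_na_{n'}u_\sigma$, since in a normal ordered product the left factor never differentiates a variable that occurs in the multiplier of the right factor. Therefore
\begin{equation}\label{local}
U\big[T(w)e^{(\Phi,\sigma)}\big]=\big(Q\pl^2h-(\pl h)^2\big)u_\sigma=\sum_nw^{-n-2}\,\mb L_nu_\sigma ,
\end{equation}
and $\mb L_nu_\sigma=0$ for large $n$.

\smallskip
\emph{Step 2: exponentials on the sphere.} Take $u=\bigotimes_ku_{\sigma_k}$ with $\sigma_k$ of mass $\alpha_k$. Take $F=\zeta(Y)e^{(\Phi,\rho)}$, where $\zeta\in C_c(\R)$ and $\rho$ is a smooth complex density of mass $2Q-\sum_k\alpha_k$, supported in the interior of $\mc P$. Write
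\[
[A]=\M\Big(A\,F\prod_ke^{(\psi_k^*\Phi,\sigma_k)}\Big).
\]
The density $\sigma=\rho+\sum_k(\psi_k)_*\sigma_k$ has mass $2Q$. Suppose that $A$ is a polynomial in the field that is unchanged when a constant is added to the field. Then $c$ enters the integrand only through $\zeta(Y)$, and the $c$-integral equals $\int\zeta$, whatever the observable $Y$ of mass $1$. The Girsanov transform gives
\[
[A]=[1]\;\E[A(X+h)],\qquad\text{where now }\ h=-\int\log|\cdot-x|\,\sigma(\dd x).
\]
Put $\Theta=Q\pl^2h-(\pl h)^2$, and let $T_k$ be the functional $T$ of the field $\psi_k^*\Phi$. By the chain rule, the mean $\psi_k^*h$ contributes $\psi_k'^2\,\Theta\circ\psi_k+\frac{Q^2}2\Sch_{\psi_k}$ to $T_k$. The centred part of $J(w)$ now has square of mean
\[
-\frac12\,\pl_w\pl_x\log\frac{\psi_k(w)-\psi_k(x)}{w-x}\Big|_{x=w}=-\frac1{12}\Sch_{\psi_k}(w).
\]
Hence
\[
[T_k(w)]=[1]\Big(\psi_k'^2\,\Theta\circ\psi_k+\frac{\cL}{12}\Sch_{\psi_k}\Big)(w).
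\]
Multiply by $v_k(w)$, integrate over $|w|=\frac34$ and sum over $k$. By \eqref{markov}, \eqref{local} and \eqref{Lv},
\[
\M\big(FV_\psi(L_vu)\big)=[1]\sum_k\frac1{2\pi i}\oint_{\psi_k(\frac34\T)}v\,\Theta\,\dd z .
\]

Since $\sigma$ has mass $2Q$, the function $h(1/z)-2Q\log|z|$ is smooth at $0$. So $v\Theta\,\dd z$ is a smooth form at $\infty$. Outside the three contours, $\pl\bar\pl h=-\frac\pi2\rho$, and therefore $\bar\pl\Theta=-\frac{\pi Q}2\pl\rho+\pi\rho\,\pl h$. By Stokes' formula on that region,
\[
\sum_k\frac1{2\pi i}\oint v\,\Theta\,\dd z=-\frac1\pi\int v\,\bar\pl\Theta\,\dd x=-\big(v\,\pl h+\tfrac Q2v',\rho\big).
\]
Thus $\M(FV_\psi(L_vu))=-[(v\pl\Phi+\frac Q2v',\rho)]$. Complex conjugation gives the analogous formula for $\tilde L_v$. Adding the two, and using \eqref{markov} again,
\begin{equation}\label{infinitesimal}
\M\big(F\,V_\psi(\Lambda_vu)\big)=-\M\big(F\,(\dot\Phi,\rho)\,V_\psi(u)\big).
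\end{equation}

\smallskip
\emph{Step 3: integration.} Keep $F$ and $u$ as in Step 2, with $\rho$ supported in $\Omega$. Up to a constant factor, $F(f_s^*\Phi)$ is again of the type treated in Step 2, with $(f_s)_*\rho$ in place of $\rho$ and another observable of mass $1$ in place of $Y$. The $c$-integral equals $\int\zeta$ for every $s$. So only the exponential contributes to the derivative in $s$, and \eqref{infinitesimal} gives
\[
\pl_s\M\big(F(f_s^*\Phi)V_\psi(u)\big)=\M\big(F(f_s^*\Phi)\,(\dot\Phi\circ f_s,\rho)\,V_\psi(u)\big)=-\M\big(F(f_s^*\Phi)V_\psi(\Lambda_vu)\big).
\]
This is \eqref{integrated} for these $F$ and $u$. Divide by the constants $C_{\sigma_k}$ and differentiate in the variables $\tau_n$ at $0$. This yields all $u\in\mc E$.

Finally, for fixed $u$ and $s$, both sides of \eqref{integrated} are integrals of $F$ against complex measures on $\mc D'(\Omega)$ that are finite on each set $\{|Y|\le R\}$. Take $\rho=i\eta+(2Q-\sum_k\alpha_k)\rho_0$, with $\eta$ real of mass $0$. We see that the two measures agree on all functions $\zeta(Y)e^{i(\Phi,\eta)}$ with $\zeta\in C_c(\R)$. By uniqueness of the Fourier transform, they are equal.
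\end{proof}

\subsection{Shrinking the holes}
The weights are still real. Let $r=e^{-t}$ be so small that $3r<1$ and $\psi_k(3r\overline\D)\subset\D$. Let $\psi^r_k=\psi_k(r\,\cdot)$, and let $\mc P^r\supset\mc P$ be the corresponding pair of pants. For $u\in\mc E$ a combination of tensor products of free descendants, put
\[
V_r(u)=V_{\psi^r}\big(r^{-\mb H^0}u\big),
\]
where $\mb H^0$ is summed over the three factors.

Passing from $\psi$ to $\psi^r$ multiplies $v_{k,n}$ by $r^n$ and does not change the residues in \eqref{Lv}. Since $r^{-\mb H^0}\mb L_n=r^n\mb L_nr^{-\mb H^0}$, identity \eqref{integrated} holds on $\mc P^r$ with $V_r$ in place of $V_\psi$, and with the same operator $\Lambda_v$ for all $r$.

By \eqref{markov}, \eqref{covariance} and \eqref{FK}, for a functional $F$ of $\Phi|_{\mc P}$,
\begin{equation}\label{propagate}
\M\big(F\,e^{-\mu M(\mc P^r)}V_r(u)\big)=\int\mc B_{\mc P}\big[Fe^{-\mu M(\mc P)}\big]\;\big(e^{-t\mb H}e^{t\mb H^0}\big)^{\otimes3}u\;\dd\mu_0^3 ,
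\end{equation}
whenever the integrand on the left is nonnegative or integrable.

Let us compute $V_r$ on $u^0=\bigotimes_k\Psi^0_{\alpha_k}$. Let $X_k$ be the mean of $X\circ\psi_k^r$ over $\T$. The mean of $(\psi_k^r)^*\Phi$ is $c+X_k+Q\log|r\psi'_k(0)|$. By the mean value property, the $X_k$ are independent, $\E X_k^2=-\log|r\psi_k'(0)|$, and $\E[X_kX(x)]=G(x,z_k)$ for $x\in\mc P^r$. Therefore
\begin{equation}\label{primaryV}
V_r(u^0)=\prod_k|\psi_k'(0)|^{2\Delta_{\alpha_k}}\,e^{\alpha_kc}\;e^{\alpha_kX_k-\frac12\alpha_k^2\E X_k^2}.
\end{equation}
The last factors shift $X$ by $\sum_k\alpha_kG(\cdot,z_k)$ on $\mc P^r$.

\begin{lemma}\label{holes}
Let $Y,Y'$ be observables of masses $1,0$ on $\mc P$, and let $A_r=\bigcup_k\psi_k(\{r\le|w|\le3r\})$. Suppose that $u$ has total level $\ell$ and that $\alpha_k\le-a\le0$ for all $k$. Then, as $r\to0$,
\[
\M\big(\mb 1_{|Y|\le R}\,(1+|Y'|)\,M(A_r)\,|V_r(u)|\big)=O(r^{\gamma a-\ell}).
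\]
\end{lemma}

\begin{proof}
We have $V_r(u)=r^{-\ell}\,\mc Q\,V_r(u^0)$, where $\mc Q$ is a fixed polynomial in the nonzero Fourier modes of the fields $(\psi_k^r)^*\Phi|_\T$. The $c$-integral gives a constant times $e^{-sY(\Phi_0)}$, with $s=\sum_k\alpha_k-2Q+\gamma$. Apply the Girsanov transform to this exponential, to \eqref{primaryV} and to $M(\dd x)$. This gives the bound
\[
Cr^{-\ell}\int_{A_r}\prod_k|x-z_k|^{-\gamma\alpha_k}\;\E_{x,r}\big[(1+|Y'|)\,|\mc Q|\big]\,\dd x ,
\]
where $\E_{x,r}$ refers to the shifted field.

For $n\ne0$, the $n$-th Fourier coefficient of $\theta\mapsto\log|re^{i\theta}-w|$ has modulus at most $\frac1{2|n|}$. Also, $\log|\psi_k(w)-\psi_k(w')|-\log|w-w'|$ is bounded near $(0,0)$. So each nonzero mode has bounded covariance with $X(y)$, uniformly in $y$ and $r$. It follows that under $\E_{x,r}$ these modes, and also $Y'$, are Gaussian with bounded means and variances. The expectation is therefore bounded, and the product is $O(r^{\gamma a})$ on $A_r$.
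\end{proof}

\subsection{The Liouville theory}
Let $I\subset\{1,2,3\}$ and $\mc V$ be as in Section \ref{sub:blocks}, with $\Delta_k=\Delta_{\alpha_k}$. Let $\tilde{\mc V}$ be a copy of $\mc V$ on which the $\tilde L_n$ act. For a basis vector $\xi=L_{-\bs\nu}e\otimes\tilde L_{-\tilde{\bs\nu}}e$ of $\mc V\otimes\tilde{\mc V}$, put
\[
\Psi^0(\xi)=\bigotimes_k\Psi^0_{\alpha_k,\nu_k,\tilde\nu_k},\qquad\Psi(\xi)=\bigotimes_k\Psi_{\alpha_k,\nu_k,\tilde\nu_k},
\]
with empty diagrams for $k\notin I$, and extend linearly. For allowed $v$ we have $\Lambda_v\Psi^0(\xi)=\Psi^0(\Lambda_v\xi)$.

If $\bs\alpha\in\mc D$, we can choose $\beta_k>Q-\Re\alpha_k$ with $\sum_k\beta_k<Q=-Q\chi(\mc P)$. By Lemma \ref{bounds}(1), the pairing
\[
B(\xi)=\int\mc B_{\mc P}\big[e^{-\mu M(\mc P)}\big]\,\Psi(\xi)\,\dd\mu_0^3
\]
is then well defined wherever the states are.

\begin{proposition}[\textbf{Ward identities}]\label{ward}
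Let $\bs\alpha\in\mc D$, with $\alpha_k\in Q+i\R$ for $k\in I$ and $\alpha_k<Q$ real for $k\notin I$. Then $B\circ L_v=B\circ\tilde L_v=0$ for every allowed $v$.
\end{proposition}

\begin{proof}
Fix a basis vector $\xi$ and a function $\zeta\in C_c^\infty(\R)$. Fix a smooth real density $\rho_0$ of mass $1$, supported in the interior of $\mc P$. Let $Y=(\Phi,\rho_0)$ and $\dot Y=(\dot\Phi,\rho_0)$; the latter is an observable of mass $0$. We first prove
\begin{equation}\label{cutoffward}
\int\mc B_{\mc P}\big[\zeta(Y)e^{-\mu M(\mc P)}\big]\,\Psi(\Lambda_v\xi)\,\dd\mu_0^3=-\int\mc B_{\mc P}\big[\zeta'(Y)\dot Ye^{-\mu M(\mc P)}\big]\,\Psi(\xi)\,\dd\mu_0^3 .
\end{equation}
By Lemma \ref{bounds}(2), both amplitudes belong to $\mc H_{-\beta}^{\otimes3}$ for every $\beta$. So no Seiberg bound is needed for \eqref{cutoffward} to make sense.

\smallskip
\emph{Very negative weights.} Suppose first that all $\alpha_k\le-a$, with $a$ large in terms of $\xi$ and $v$. Let $u=\Psi^0(\xi)$. Let $\chi:\R_+\to[0,1]$ be smooth, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Define $\chi_r=\chi(|w|/r)$ in the three charts and $\chi_r=1$ on $\mc P$.

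Apply \eqref{integrated} on $\mc P^r$, with $\Omega=\hat\C\setminus\bigcup_k\psi_k(\frac32r\overline\D)$, to $F=\zeta(Y)e^{-\mu M(\chi_r)}$. By \eqref{covariance},
\[
F(f_s^*\Phi)=\zeta\big((f_s^*\Phi,\rho_0)\big)\,e^{-\mu M(\chi_r\circ f_s^{-1})}.
\]
This is $C^1$ in $s$. It and its derivative are bounded by $C\,\mb 1_{|Y|\le C+\Gamma}\,(1+\Gamma+M(\D))$, where $\Gamma=\sup_{s\le s_0}|(\dot\Phi\circ f_s,\rho_0)|$. The variable $\Gamma$ does not depend on $c$ and has Gaussian tails. By H\"older's inequality, this bound is integrable against $|V_r(u)|\,\M$ and against $|V_r(\Lambda_vu)|\,\M$. So we may differentiate at $s=0$:
\begin{multline*}
\M\big(\zeta(Y)e^{-\mu M(\chi_r)}V_r(\Lambda_vu)\big)=-\M\big(\zeta'(Y)\dot Ye^{-\mu M(\chi_r)}V_r(u)\big)\\
-\mu\,\M\big(\zeta(Y)\,M(v\pl\chi_r+\bar v\bar\pl\chi_r)\,e^{-\mu M(\chi_r)}V_r(u)\big).
\end{multline*}
For some $n$ depending only on $v$, we have
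\[
|M(v\pl\chi_r+\bar v\bar\pl\chi_r)|\le Cr^{-n}M(A_r),\qquad\big|e^{-\mu M(\chi_r)}-e^{-\mu M(\mc P^r)}\big|\le\mu M(A_r).
\]
By Lemma \ref{holes}, if $a$ is large, the last term of the identity tends to $0$ as $r\to0$. In the other two terms we may replace $M(\chi_r)$ by $M(\mc P^r)$, with an error that tends to $0$. Now \eqref{propagate} and Theorem \ref{spectral}(2) give \eqref{cutoffward}.

\smallskip
\emph{Continuation.} The vector $\Lambda_v\xi$ is a finite combination of basis vectors, with coefficients polynomial in the $\Delta_{\alpha_k}$. By Theorem \ref{spectral}(1), both sides of \eqref{cutoffward} are holomorphic in each $\alpha_k$. For $k\in I$ this holds on some $W_\ell$, with continuity up to $Q+i\R$. For $k\notin I$ it holds on $W_0$, since only $\Psi_{\alpha_k}$ occurs in that slot. Continuing in one weight at a time, we obtain \eqref{cutoffward} for the weights of the statement.

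\smallskip
\emph{Removing the cutoff.} Choose $\zeta$ with $\zeta(0)=1$, replace it by $\zeta(\cdot/R)$, and let $R\to\infty$. By Lemma \ref{bounds}(1) and dominated convergence, the left side of \eqref{cutoffward} tends to $B(\Lambda_v\xi)$, while the right side is $O(1/R)$. Thus $B\circ(L_v+\tilde L_v)=0$. Replacing $v$ by $iv$ gives $B\circ(L_v-\tilde L_v)=0$.
\end{proof}

\section{Amplitudes of building blocks}\label{sec:blocks}

In this section we evaluate the pants amplitude on eigenstates. A marked point is treated as a boundary circle carrying the state $\Psi_\alpha$, so one statement covers the three types of building blocks.

\begin{theorem}[\textbf{Holomorphic factorisation}]\label{factorisation}
Let $\bs\alpha$ be as in Proposition \ref{ward}. For $\bs\nu,\tilde{\bs\nu}\in\mc T^I$,
\[
\int\mc B_{\mc P}\big[e^{-\mu M(\mc P)}\big]\bigotimes_{k=1}^3\Psi_{\alpha_k,\nu_k,\tilde\nu_k}\,\dd\mu_0^3=\frac12\,\dozz(\bs\alpha)\prod_{k=1}^3|\psi_k'(0)|^{2\Delta_{\alpha_k}}\;\w(\bs\nu)\,\overline{\w(\tilde{\bs\nu})}.
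\]
\end{theorem}

\begin{proof}
By Proposition \ref{ward}, Lemma \ref{recursion} applies to $B$ in the factor $\mc V$. It also applies in the factor $\tilde{\mc V}$, with conjugate coefficients. The $\Delta_{\alpha_k}$ are real, so the left side equals $\w(\bs\nu)\overline{\w(\tilde{\bs\nu})}\,B(e\otimes e)$.

It remains to prove the formula for empty diagrams, and we do so for all $\bs\alpha\in\mc D$. Both sides are then holomorphic in the interior of $\mc D$ and continuous on $\mc D$. So we may assume that the weights are real and less than $Q$. By \eqref{FK} and the Girsanov transform,
\[
e^{-t\mb H}e^{t\mb H^0}\Psi_\alpha^0=\Psi^0_\alpha\;\E\Big[\exp\Big(-\mu\int_{\A_r}|w|^{-\gamma\alpha}M(\dd w)\Big)\Big].
\]
This is at most $\Psi_\alpha^0$, and it decreases to $\Psi_\alpha$ by Theorem \ref{spectral}(3). The convergence thus holds in $\mc H_\beta$ for $\beta>Q-\alpha$. By \eqref{propagate} with $F=1$,
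\[
B(e\otimes e)=\lim_{r\to0}\M\big(e^{-\mu M(\mc P^r)}V_r(u^0)\big).
\]
By \eqref{primaryV}, the quantity under the limit is $\prod_k|\psi_k'(0)|^{2\Delta_{\alpha_k}}$ times the integral of Theorem \ref{dozz}, with $\C$ replaced by $\mc P^r$. Dominated convergence concludes the proof.
\end{proof}

\section{Proof of the conformal bootstrap}

We now prove Theorem \ref{precise}.

\subsection*{Step 1: Cutting}
Choose a small chart $\psi_a$ at each marked slot. We change $g_j$ conformally, away from the charts of the paired slots, so that it equals $g_\bullet$ in these new charts and is cylindrical just outside them. By \eqref{weyl} and \eqref{constant}, this multiplies both sides of \eqref{bootstrap} by the same factor.

The $j$-th sphere now contains a pair of pants $\mc P_j$ whose capped metric is $\hat g_j$, and $\hat g_j(z_k)=|\psi'_{(j,k)}(0)|^{-2}$ for each $k$. The $3N=2L+m$ circles $\psi_a(\T)$ cut $\Sigma_{\mb q}$ into the $\mc P_j$, the $L$ annuli $\A_{|q_i|}$, and $m$ caps.

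By \eqref{seiberg}, we can choose $\delta>0$ such that the numbers $\beta_a=Q-\Re\alpha_a+\delta$ satisfy $\sum_k\beta_{(j,k)}<Q$ for every $j$. By Lemma \ref{bounds} and Proposition \ref{annulus},
\[
\mc B_j:=\mc B_{\mc P_j}\big[e^{-\mu M(\mc P_j)}\big]\in\bigotimes_k\mc H_{-\beta_{(j,k)}},\qquad K_{q_i}\in\mc H_{\beta_{i^+}}\otimes\mc H_{\beta_{i^-}} .
\]
The cap of a marked slot $a$ contributes
\[
U\big[V_{\alpha_a,\eps}(0)\,e^{-\mu M(\D)}\big]=\Psi^0_{\alpha_a}\,\E\Big[\exp\Big(-\mu\int_\D\max(|w|,\eps)^{-\gamma\alpha_a}M(\dd w)\Big)\Big],
\]
which converges to $\Psi_{\alpha_a}$ in $\mc H_{\beta_a}$ as $\eps\to0$.

We apply \eqref{cutB}. The quantity $\SL(\hat g_{\mc S})-b_{\mc S}s_\bullet$ equals $\SL(\hat g_j)-3s_\bullet$ for $\mc P_j$. It equals $s_\bullet$ for a cap, and $-\frac1{12}\log|q_i|$ for an annulus, by \eqref{anomaly}. Letting $\eps\to0$, we find that the correlation function is
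\begin{equation}\label{final}
2\pi\Big(\frac{Z_0}{2\pi}\Big)^{1-\mb g}e^{\cL(\sum_j\SL(\hat g_j)-2Ls_\bullet)}\prod_i|q_i|^{-\frac{\cL}{12}}\int\prod_j\mc B_j\prod_iK_{q_i}\prod_{a\text{ marked}}\Psi_{\alpha_a}\;\dd\mu_0^{3N}.
\end{equation}
The integral is the duality pairing between $\bigotimes_a\mc H_{-\beta_a}$ and $\bigotimes_a\mc H_{\beta_a}$.

\subsection*{Step 2: Expanding the annuli}
Insert \eqref{expansion} on each edge, with variable $\lambda_i=(p_i,\nu_i,\tilde\nu_i)$. The integral in \eqref{final} becomes
\begin{equation}\label{expanded}
\int\mc I(\lambda_1,\dots,\lambda_L)\prod_i|q_i|^{2\Delta_{Q+ip_i}}q_i^{|\nu_i|}\bar q_i^{|\tilde\nu_i|}\,\dd\lambda_i .
\end{equation}
Here $\mc I$ is the pairing of $\bigotimes_j\mc B_j$ with the states $H^\pm_{\lambda_i}$ in the slots $i^\pm$ and $\Psi_{\alpha_a}$ in the marked slots. By Cauchy--Schwarz,
\begin{equation}\label{domination}
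|\mc I|\le C\prod_i\|H^+_{\lambda_i}\|^2_{\mc H_\delta}.
\end{equation}
So \eqref{expanded} converges absolutely, by \eqref{HS}.

The pairing $\mc I$ is a product over the pants, and Theorem \ref{factorisation} evaluates each factor. Let $\hat\w_j$ be obtained from $\w_j$ by applying the real matrix $\mb F_{p_i}^{-1/2}$ in each slot $i^\pm$ of the $j$-th sphere. For $\bs\nu\in\mc T^L$, let $\mc W_{\mb p}(\bs\nu)=\prod_j\hat\w_j$, evaluated with $\nu_i$ in both slots $i^\pm$. Then
\begin{equation}\label{factored}
\mc I=2^{-N}\bs\rho(\bs\alpha,\mb p)\prod_{j,k}\hat g_j(z_k)^{-\Delta_{\alpha_{(j,k)}}}\;\mc W_{\mb p}(\bs\nu)\,\overline{\mc W_{\mb p}(\tilde{\bs\nu})}.
\end{equation}
As power series, $\sum_{\bs\nu}\mc W_{\mb p}(\bs\nu)\prod_iq_i^{|\nu_i|}$ and \eqref{block} coincide.

\subsection*{Step 3: Convergence of the blocks and conclusion}
Let $\mc N$ consist of $0$ and of those $p>0$ for which
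\[
\sum_{\nu\in\mc T}e^{-t|\nu|}\,\|H^+_{(p,\nu,\emptyset)}\|^2_{\mc H_\delta}=\infty\quad\text{for some }t,\delta>0 .
\]
By monotonicity it suffices to test rational $t$ and $\delta$. Hence $\mc N$ is a null set, by \eqref{HS}.

Let $p_1,\dots,p_L\notin\mc N$, and take $\tilde{\bs\nu}=\bs\emptyset$ in \eqref{domination} and \eqref{factored}. Since $\bs\rho\ne0$ and $\mc W_{\mb p}(\bs\emptyset)=1$, we get
\[
\sum_{\bs\nu}|\mc W_{\mb p}(\bs\nu)|\prod_i|q_i|^{|\nu_i|}<\infty\qquad\text{for all }\mb q\in\D^L .
\]
So the conformal block is holomorphic on $\D^L$.

By \eqref{factored}, the sum over $\bs\nu$ and $\tilde{\bs\nu}$ in \eqref{expanded} produces $|\mc F_{\mb p}(\bs\alpha,\mb q)|^2$. The measures $\dd\lambda_i$ contribute $(2\pi)^{-L}$. Since $1-\mb g+L=N$, the numerical factor is
\[
2\pi\Big(\frac{Z_0}{2\pi}\Big)^{1-\mb g}(2\pi)^{-L}\,2^{-N}=\frac{2\pi\,Z_0^{1-\mb g}}{(4\pi)^N}.
\]
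Thus \eqref{final} is \eqref{bootstrap} with the constant \eqref{constant}. \qed

\end{document}
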